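\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title[Squarefree Integers to Smooth Moduli]{Squarefree Integers in Progressions to Smooth Moduli: The Exponent $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the number of squarefree integers $n\le X$ in any residue class to any $X^\eta$-smooth modulus $q\le X^{(4-7\eta)/5-\e}$, where $\eta\le 1/10$. The exponent of distribution to sufficiently smooth moduli is therefore at least $4/5$. Mangerel obtained $196/261=0.7509\ldots$ for moduli that are both smooth and squarefree. Repeated prime factors improve our exponent: it is $13/16$ for smooth squarefull moduli, $5/6$ for smooth cubefull moduli, and $(2+\sqrt2)/4=0.8535\ldots$ for moduli with small radical.

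The proof uses no exponential sums. We sort the solutions of $d^2m\equiv a\pmod q$ by the class of $d$ modulo a divisor of $q$, and enlarge the divisor until the solutions in the class are forced onto an algebraic curve. Stopping as soon as this happens lets us count the points on the curve with little loss.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The squarefree integers up to $X$ are expected to be evenly spread over the residue classes modulo $q$, even when each class contains only $X^\e$ integers up to $X$. To make this precise, let $\mu$ be the M\"obius function and put
\[
\Delta(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)-\frac1{\phi(q/(a,q))}\sum_{\substack{n\le X\\ (n,q)=(a,q)}}\mu^2(n).
\]
One asks for the largest $\theta$ such that
\begin{equation}\label{eq:goal}
\Delta(X;q,a)=o(X/q)\qquad\text{for } q\le X^{\theta-\e},
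\end{equation}
and the conjectured answer is $\theta=1$. For $(a,q)=1$, the value $2/3$ comes from work of Prachar \cite{Pra} and Hooley \cite{Hoo}, and Nunes \cite{Nun} reached $25/36$ for squarefree $q$. The value $3/4$ was obtained by Hooley \cite{Hoo} for a positive proportion of moduli, and by Liu, Shparlinski and Zhang \cite{LSZ} for almost all moduli.

Call $q$ \emph{$Y$-smooth} if it has no prime factor above $Y$. The closest predecessor of this paper is the work of Mangerel \cite{Man}, who passed $3/4$ for smooth moduli by the $q$-van der Corput method. His main theorem gives \eqref{eq:goal}, with a power saving and $\theta=196/261=3/4+1/1044$, when $q$ is squarefree and $X^\eta$-smooth, $\eta<1/522$ and $(a,q)\le X^\e$. He also obtained an unspecified $\theta>3/4$ for almost all smooth moduli.

Our main result is the following.

\begin{thm}\label{thm:smooth}
Let $0<\eta,\e\le 1/10$, and let $q\le X^{(4-7\eta)/5-\e}$ be $X^\eta$-smooth. Then for every integer $a$,
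\[
\Delta(X;q,a)\ll_{\e}\frac{X^{1-\e/3}}{q}.
\]
\end{thm}

\begin{rem}
The exponent tends to $4/5$ as $\eta\to0$, and it exceeds $0.797$ throughout Mangerel's range $\eta<1/522$. The modulus need not be squarefree, and there is no condition on $(a,q)$. At the limit the progression has $X^{1/5}$ terms. This matches the length of the intervals in the theorem of Filaseta and Trifonov \cite{FT} on gaps between squarefree numbers, since sharpened by Pandey \cite{Pan}.
\end{rem}

\begin{cor}\label{cor:main}
Let $0<\e\le 1/10$.
\begin{enumerate}
\item[(i)] For a positive proportion of the moduli $q\le X^{4/5-\e}$ we have $\max_a|\Delta(X;q,a)|=o(X/q)$.
\item[(ii)] There is an $\eta>0$ such that, if $q$ is $q^\eta$-smooth, every reduced class modulo $q$ contains a positive squarefree integer $n\ll_\e q^{5/4+\e}$.
\end{enumerate}
\end{cor}

Large prime power divisors of $q$ are an obstacle to the method of \cite{Man}. For our method they are an advantage. Write $\rad(q)=\prod_{p\mid q}p$.

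\begin{thm}\label{thm:powers}
For every $\e>0$ there are $\eta,\delta>0$ with the following property. Let $q$ be $X^\eta$-smooth and of one of the shapes in the table, and suppose that $q\le X^{\theta_0-\e}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{shape of } q&\theta_0\\ \hline
\text{squarefull}&13/16=0.8125\\
\text{cubefull}&5/6=0.8333\ldots\\
\text{a fourth power}&27/32=0.84375\\
\text{a fifth power}&17/20=0.85\\
\rad(q)\le X^\eta&(2+\sqrt2)/4=0.8535\ldots
\end{array}
\]
Then $\Delta(X;q,a)\ll_\e X^{1-\delta}/q$ for every integer $a$.
\end{thm}

The last line covers all prime powers $p^n$ with $n\ge1/\eta$, uniformly in $p$. Prime power moduli have also been treated by exponential sums, in work referred to in \cite{MRS}; we make no numerical comparison with that work.

\begin{rem}
We do not reach the conjectured exponent $1$ for any of these families. Remark \ref{rem:limit} indicates why our construction stops at $4/5$ for squarefree $q$.
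\end{rem}

\subsection{Proof Strategy}
As usual, the task is to show that the congruence $d^2m\equiv a\pmod q$ has $O(X^{1-\delta}/q)$ solutions with $d\asymp D$ and $m\le X/D^2$, when $D$ is large. We choose a divisor $r$ of $q$ and fix $d$ modulo $r$. Because $r\mid q$, this also fixes $m$ modulo $r$ at no extra cost.

Consider the polynomials of degree at most $2E$ in $d$ and at most $E$ in $m$, with $E$ large. On geometric average a monomial has size $X^{E/2}$. One basis of this space takes values divisible on average by $r^{3E/2}$, since $d$ and $m$ are both fixed modulo $r$. Another, built from powers of $d^2m-a$, takes values divisible on average by about $(q/r)^{E/3}$. By Minkowski's theorem, some polynomial vanishes at all solutions in the class once
\[
r^{3/2}(q/r)^{1/3}>X^{1/2+\e}.
\]
Thus $r$ should be a little larger than $R=X^{3/7}q^{-2/7}$. If each of the resulting curves carried only $X^\e$ solutions, we would need only $R<X/q$, that is, $q<X^{4/5}$.

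This construction, carried out in Section \ref{sec:lattice}, is a form of Coppersmith's lattice method \cite{Cop}. It is dual to the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB02}. Heath-Brown \cite{HB12} and Reuss \cite{Reu} applied the determinant method to other squarefree problems, cutting a real curve into short arcs; our classes modulo $r$ play the part of those arcs. See \cite{KM} for related work on congruences in small boxes.

The remaining difficulty is to count the solutions on each curve. In two variables, the lattice method need not supply a second polynomial coprime to the first (see \cite{CHHS}). We deal with this by building up $r$ one prime at a time, and stopping in each class at the first moment when a polynomial of small height exists. One step earlier that polynomial did \emph{not} have small height. In Section \ref{sec:curves} we use this lower bound, with an auxiliary prime as in \cite{HB02}, to show that the curve carries at most about $R/r$ solutions. The classes at which we stop are disjoint, so these bounds sum to about $R$. Working along a chain of moduli is in the spirit of Salberger's method \cite{Sal}, and adaptively chosen auxiliary primes also occur in \cite{OAI}.

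\section{Reduction to the Key Estimate}

Throughout, $q\le X$ and $K:=X/q$. For $1\le D\le X^{1/2}$ put $M:=X/D^2$ and
\[
\Sc(D):=\{(d,m)\in\Z^2: D\le d<2D,\ 1\le m\le M,\ (d,q)=1,\ d^2m\equiv a\ (\mathrm{mod}\ q)\}.
\]

\subsection{Removing the small square divisors}
Define
\[
\mathfrak c(q,a):=\sum_{\substack{b\mid q\\ (b^2,q)\mid a}}\frac{\mu(b)}{[b^2,q]}\prod_{p\nmid q}\Big(1-\frac1{p^2}\Big),
\qquad
\Delta^*(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)-\mathfrak c(q,a)X.
\]
The constant $\mathfrak c(q,a)$ depends on $a$ only through $(a,q)$. There are $\phi(q/(a,q))$ classes $a'$ with $(a',q)=(a,q)$, and averaging over them gives
\begin{equation}\label{eq:star}
|\Delta(X;q,a)|\le 2\max_{a'}|\Delta^*(X;q,a')|.
\end{equation}

\begin{lem}\label{lem:reduce}
For any $D_0\ge1$ and $\e>0$,
\[
\Delta^*(X;q,a)\ll_\e X^\e\Big(D_0+\frac K{D_0}+\max_{D_0\le D\le X^{1/2}}|\Sc(D)|\Big),
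\]
where an empty maximum is zero.
\end{lem}

\begin{proof}
We have
\[
\mu^2(n)=\Big(\sum_{b\mid q,\ b^2\mid n}\mu(b)\Big)\Big(\sum_{(d,q)=1,\ d^2\mid n}\mu(d)\Big),
\]
and the first factor is $0$ or $1$. Hence the terms with $d\ge D_0$ contribute at most $\sum|\Sc(D)|$, summed over $D=2^jD_0\le X^{1/2}$ with $j\ge0$.

Now let $d<D_0$. The conditions $n\equiv a\pmod q$ and $b^2d^2\mid n$ are compatible exactly when $(b^2,q)\mid a$, and then $X/([b^2,q]d^2)+O(1)$ positive integers $n\le X$ satisfy them. Summing over $b$ and $d$, and completing the sum over $d$, we get $\mathfrak c(q,a)X+O(\tau(q)(D_0+K/D_0))$.
\end{proof}

Taking $D_0=2X^{1/2}$ shows that $\mathfrak c(q,a)$ is the natural density of the squarefree $n\equiv a\pmod q$. It is therefore additive when a class is split into subclasses, and so
\begin{equation}\label{eq:lift}
q\max_a|\Delta^*(X;q,a)|\le q'\max_a|\Delta^*(X;q',a)|\qquad\text{whenever } q\mid q'.
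\end{equation}

\subsection{The large square divisors}
Let $e\ge f\ge1$ be integers, $t:=e/f$, and $1/2\le\sg\le1$. We call the quadruple $(e,f,\sg,\lambda)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(A)] $e=f=\sg=1$ and $\lambda=7/6$;
\item[(B)] $\lambda=(4\sqrt{t\sg}-t\sg)/3>0$.
\end{enumerate}
In both cases $\lambda\le4/3$. Case (A) will give Theorem \ref{thm:smooth}, and case (B) will give Theorem \ref{thm:powers}. Define $R\ge1$ by
\begin{equation}\label{eq:R}
R^\lambda=X^{1/6}K^{\sg/3}.
\end{equation}

\begin{prop}\label{prop:key}
Fix an admissible quadruple and $0<\e<1$. Suppose that $u^e\mid q$, where $u$ is $Y$-smooth and $u^f\ge X^\e R$. Then, uniformly in $a$ and $1\le D\le X^{1/2}$,
\[
|\Sc(D)|\ll X^{2\e}\,Y^fR\,\Big(1+\frac KD\Big).
\]
\end{prop}

The proof occupies the next three sections, in which we keep these hypotheses and write $\Sc=\Sc(D)$. We fix an integer $E$, large in terms of $\e$ and the quadruple, and we may assume that $X$ is large in terms of all of these. In those sections, constants in $O(\cdot)$ depend \emph{only on the quadruple}, while those in $\ll$ and $O_E(\cdot)$ may also depend on $\e$ and $E$. Irreducible means irreducible over $\Q$.

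\section{Auxiliary Curves in Residue Classes: Lattice Methods}\label{sec:lattice}

\subsection{Cells and heights}
A \emph{cell} is a reduced residue class modulo $r=v^f$, where $v\mid u$. Note that $r\mid q$. For each cell we fix a representative $c\ge1$ coprime to $q$. The \emph{points of the cell} are the $(d,m)\in\Sc$ with $d\equiv c\pmod r$.

Fix a cell. To a non-zero $F\in\Q[x,y]$ we attach the power series
\[
F^*(\xi,\zeta):=F\Big(c+r\xi,\ \frac{a+q\zeta}{(c+r\xi)^2}\Big)\in\Q[[\xi,\zeta]].
\]
It is non-zero, because the substitution is birational. If $F\in\Z[x,y]$, then the coefficient of $\xi^\alpha\zeta^\beta$ in $F^*$ lies in $r^\alpha q^\beta\Z[1/c]$.

For $p\mid q$, let $w_p(F)$ be the least $p$-adic valuation of a coefficient of $F^*$. For $p\nmid q$, let $w_p(F)$ be the least $p$-adic valuation of a coefficient of $F$. Put
\[
C(F):=\prod_pp^{w_p(F)}.
\]
Since $\mathbb F_p[[\xi,\zeta]]$ and $\mathbb F_p[x,y]$ are integral domains, $C(F_1F_2)=C(F_1)C(F_2)$.

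For a real polynomial $F=\sum c_{ij}x^iy^j$, put
\[
|F|_1:=\sum|c_{ij}|(2D)^iM^j,\qquad \|F\|:=2^{\deg_xF+\deg_yF}\,\mathcal M\big(F(2Dx,My)\big),
\]
where $\mathcal M$ is the Mahler measure. Then $\|\cdot\|$ is multiplicative, and Mahler's inequalities \cite{Mah} state that
\begin{equation}\label{eq:mahler}
|F|_1\le\|F\|\le2^{\deg_xF+\deg_yF}|F|_1.
\end{equation}
The \emph{height} of a non-zero $F\in\Q[x,y]$, relative to the cell, is $H(F):=\|F\|/C(F)$. It is multiplicative, and it equals $1$ on constants.

\begin{lem}\label{lem:values}
At every point of the cell, $F(d,m)\in C(F)\Z$ and $|F(d,m)|\le|F|_1$. Hence $F$ vanishes at all points of the cell if $|F|_1<C(F)$, and in particular if $H(F)<1$.
\end{lem}

\begin{proof}
Only the divisibility at primes $p\mid q$ needs comment. If $J=\deg_yF$, then $(c+r\xi)^{2J}F^*$ is a polynomial whose coefficients have valuation at least $w_p(F)$. Its value at the integers $\xi=(d-c)/r$, $\zeta=(d^2m-a)/q$ is $d^{2J}F(d,m)$, and $p\nmid d$.
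\end{proof}

We call a cell \emph{trapped} if some irreducible $G\in\Q[x,y]$ of degree at most $3E$ has $H(G)<1$ relative to it.

\subsection{A lattice of polynomials}
Let $\Pc$ be the set of integer points in the convex hull of
\[
(0,0),\quad(2E,0),\quad(2\sg E,\sg E),\quad(0,E).
\]
Let $V$ be the $\Q$-span of the monomials $x^iy^j$ with $(i,j)\in\Pc$, and put $N:=\dim V$. These monomials have degree at most $3E$, and every monomial dividing one of them is again in $V$. The line $i=2j$ cuts the polygon into two triangles of area $\sg E^2$. Computing their centroids, we find that $N=2\sg E^2+O(E)$ and, with $\gamma:=(1+2\sg)/6$,
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{\Pc}i=2\gamma NE+O(N),\qquad\sum_{\Pc}j=\gamma NE+O(N),\\
\sum_{\Pc}\min\{\lfloor i/2\rfloor,j\}=\frac\sg3NE+O(N).
\end{gathered}
\end{equation}
We make $V\otimes\R$ a Euclidean space by taking the numbers $c_{ij}(2D)^iM^j$ as orthonormal coordinates. Let $\Lambda$ consist of $0$ and all $F\in V$ with $C(F)\in\Z$.

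\begin{lem}\label{lem:det}
The set $\Lambda$ is a lattice of rank $N$, and
\[
\det\Lambda\le(R/r)^{\lambda NE}X^{O(N)}.
\]
\end{lem}

\begin{proof}
Form the matrix whose rows are the coefficient sequences of $(x^iy^j)^*$, for $(i,j)\in\Pc$. Its columns are indexed by pairs $(\alpha,\beta)\in\Z_{\ge0}^2$, and it has rank $N$. For $p\mid q$, the columns span a submodule of $\Z_p^N$ of index $p^{W_p}$, where $W_p$ is the least valuation of an $N\times N$ minor. The condition $w_p(F)\ge0$ says that the coefficient vector of $F$ lies in the dual of this submodule. Hence $\Lambda$ is a lattice, and it contains $V_\Z:=V\cap\Z[x,y]$ with index $\prod_{p\mid q}p^{W_p}$.

Let $\mathcal C$ be the set of columns of a non-zero minor. At each $p\mid q$, this minor is divisible by
\begin{equation}\label{eq:minor}
\prod_{(\alpha,\beta)\in\mathcal C}r^\alpha q^\beta=v^{\sum_{\mathcal C}(f\alpha+e\beta)}\,(q/v^e)^{\sum_{\mathcal C}\beta},
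\end{equation}
where $q/v^e$ is an integer. We bound the two exponents from below. The minor stays non-zero if we change the basis of $V$. So any basis can be matched bijectively with $\mathcal C$ in such a way that, when $F$ is matched with $(\alpha,\beta)$, the monomial $\xi^\alpha\zeta^\beta$ occurs in $F^*$.

First use the basis $(x^2y-a)^lx^{i-2l}y^{j-l}$, where $(i,j)\in\Pc$ and $l=\min\{\lfloor i/2\rfloor,j\}$. Since $(x^2y-a)^*=q\zeta$, we obtain from \eqref{eq:sums} that
\begin{equation}\label{eq:beta}
\sum_{\mathcal C}\beta\ge\frac\sg3NE-O(N).
\end{equation}
Next we claim that
\begin{equation}\label{eq:alpha}
\sum_{\mathcal C}(f\alpha+e\beta)\ge\Big(f\lambda+\frac{e\sg}3\Big)NE-O(N).
\end{equation}
In case (A), use the basis $(x-c)^i(y-a/c^2)^j$. Neither $(x-c)^*$ nor $(y-a/c^2)^*$ has a constant term, so
\[
\sum_{\mathcal C}(\alpha+\beta)\ge\sum_{\Pc}(i+j)=\tfrac32NE+O(N),
\]
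which is \eqref{eq:alpha}. In case (B), note that at most $(z+e+f)^2/(2ef)$ pairs satisfy $f\alpha+e\beta\le z$. Therefore
\[
\sum_{\mathcal C}(f\alpha+e\beta)\ge\sum_{n\le N}\big(\sqrt{2efn}-e-f\big)\ge\tfrac43\sqrt{ef\sg}\,NE-O(N),
\]
which is again \eqref{eq:alpha}.

By \eqref{eq:minor}--\eqref{eq:alpha}, we have $[\Lambda:V_\Z]\ge(r^\lambda q^{\sg/3})^{NE}X^{-O(N)}$. On the other hand, since $D^2M=X$ and $X$ is large,
\[
\det V_\Z=\prod_{\Pc}(2D)^iM^j\le X^{\gamma NE+O(N)}.
\]
The lemma follows, because $X^\gamma q^{-\sg/3}=R^\lambda$.
\end{proof}

\begin{lem}\label{lem:trapped}
\textup{(i)} Every cell of modulus $r\ge X^\e R$ is trapped.

\textup{(ii)} If the cell of modulus $1$ is trapped, then $|\Sc|\ll X^\e$.
\end{lem}

\begin{proof}
(i) As $E$ is large, Lemma \ref{lem:det} gives $\det\Lambda\le X^{-N}$. By Minkowski's theorem and \eqref{eq:mahler}, there is a non-zero $F\in\Lambda$ with $\|F\|\ll1/X$. Then $H(F)<1$, and so some irreducible factor $G$ of $F$ has $H(G)<1$.

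(ii) Let $r=1$ and $H(G)<1$. Group the monomials $x^iy^j$ of $G$ by the value of $k=i-2j$, so that $G=\sum_kG_k$ with $G_k=x^k\psi_k(x^2y)$ for polynomials $\psi_k$. With $J=\deg_yG$,
\[
(c+\xi)^{2J}G^*=\sum_k(c+\xi)^{k+2J}\psi_k(a+q\zeta).
\]
For $p\mid q$, the least valuation of the coefficients is not changed by multiplying by $c+\xi$, nor by using $c+\xi$ in place of $\xi$ as the variable of a polynomial. Hence $w_p(G)$ is the minimum of $w_p(G_k)$ over the non-zero $G_k$. The same is clear for $p\nmid q$.

A non-zero $G_k$ therefore satisfies $C(G_k)\ge C(G)>|G|_1\ge|G_k|_1$, and it vanishes on $\Sc$ by Lemma \ref{lem:values}. So $d^2m$ is one of the at most $3E$ roots of $\psi_k$, and the divisor bound completes the proof.
\end{proof}

\section{Points on the Auxiliary Curves: $\ell$-adic Methods}\label{sec:curves}

In this section $G\in\Q[x,y]$ is irreducible, of degree at most $3E$. In bounding the number of its zeros in $\Sc$, we may assume that there are more than $9E^2$ of them. By B\'ezout's theorem, every rational polynomial of degree at most $\deg G$ that vanishes at all of them is then a scalar multiple of $G$. By Cramer's rule, $G$ is thus proportional to a polynomial $\widetilde G\in\Z[x,y]$ with coefficients of size at most $X^{O_E(1)}$.

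\subsection{Curves of degree at most one in $y$}

\begin{lem}\label{lem:graph}
If $\deg_yG\le1$, then $G$ has $\ll X^\e(1+K/D)$ zeros in $\Sc$.
\end{lem}

\begin{proof}
If $\deg_yG=0$, there is at most one value of $d$, and it gives at most $1+M/q\le1+K/D$ values of $m$. Otherwise $\widetilde G=g_1(x)y-g_0(x)$, where $g_0,g_1$ are coprime in $\Q[x]$. Here $g_0\ne0$, since $m\ge1$. If $g_1$ is not constant, then $g_1(d)$ divides $g_0(d)$, and hence divides the non-zero resultant of $g_0$ and $g_1$. This leaves $\ll X^\e$ values of $d$, each of which determines $m$.

Suppose now that $g_1$ is constant. Put $\psi:=g_0/g_1$, $A:=\deg\psi$ and $\chi(x):=(x^2\psi(x)-a)/q$. At each of our points, $\psi(d)=m$ and $\chi(d)$ are integers. We first cover these $d$ by a few progressions on which $\psi$ and $\chi$ become integer polynomials.

For a non-constant polynomial $P$, the set $\{z\in\C_p:|P(z)|_p\le1\}$ is a union of at most $\deg P$ discs of positive radius. Indeed, if $z$ is in the set and $z_0$ is a root nearest to $z$, then the disc $|z'-z_0|_p\le|z-z_0|_p$ lies in the set, as $|z'-z_1|_p\le|z-z_1|_p$ for every root $z_1$. Any two discs are nested or disjoint. So for each $p\mid g_1q$, the set where $|z|_p$, $|\psi(z)|_p$ and $|\chi(z)|_p$ are all at most $1$ is a union of $O_E(1)$ discs.

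If such a disc meets $\Z$, it does so in a class modulo some $p^s$, and it contains the closed disc of radius $p^{-s}$ about each member of that class. A polynomial bounded by $1$ on the closed unit disc of $\C_p$ has $p$-integral coefficients. By the Chinese remainder theorem, our values of $d$ therefore lie in $O_E(1)^{\omega(g_1q)}\ll X^\e$ progressions $\mathbf d(T)=d_0+bT$ for which
\[
\mathbf m(T):=\psi(\mathbf d(T))\in\Z[T],\qquad\mathbf k(T):=\chi(\mathbf d(T))\in\Z[T].
\]
We may take $d_0$ to be one of our values, so that $(d_0,q)=1$.

Differentiating $\mathbf d^2\mathbf m=a+q\mathbf k$ gives
\[
\mathbf d\cdot(2b\,\mathbf m+\mathbf d\,\mathbf m')=q\,\mathbf k'.
\]
By Gauss's lemma, $q$ divides every coefficient of $2b\,\mathbf m+\mathbf d\,\mathbf m'$. The leading one is $A+2$ times the leading coefficient of $\mathbf{dm}$. So $\mathbf{dm}$ has degree $A+1$ and a leading coefficient of size $\gg q$. At our points $|\mathbf{dm}|\le2X/D$, so $T$ lies within distance $\ll(K/D)^{1/(A+1)}$ of a complex root of $\mathbf{dm}$. Each progression thus contributes $\ll1+K/D$ points.
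\end{proof}

\subsection{Curves of degree at least two in $y$}
For $s\ge0$, let $V_s$ be the space of polynomials in $V$ that are divisible by $G^s$, and put $h_s:=\dim V_s/V_{s+1}$. Thus $\sum_sh_s=N$.

\begin{lem}\label{lem:hs}
If $\deg_yG\ge2$, then
\[
\frac12\sum_sh_s(h_s-1)\ge\frac43NE-O(N).
\]
\end{lem}

\begin{proof}
Order the monomials $x^iy^j$ first by $j$ and then by $i$. The non-zero elements of $V_s$ have $\dim V_s$ distinct leading monomials, all with $(i,j)\in\Pc$ and $j\ge2s$. Hence $h_s=0$ for $s>E/2$, and
\[
\sum_ssh_s=\sum_{s\ge1}\dim V_s\le\frac12\sum_{\Pc}j=\frac\gamma2NE+O(N).
\]
It follows that $\sum_s(E/2-s)h_s\ge(1-\gamma)NE/2-O(N)$. We also have $\sum_{0\le s\le E/2}(E/2-s)^2=E^3/24+O(E^2)$. The Cauchy--Schwarz inequality now gives
\[
\sum_sh_s^2\ge\frac{6(1-\gamma)^2N^2}E-O(N)=\frac{\sg(5-2\sg)^2}3NE-O(N).
\]
Finally, $\sg(5-2\sg)^2-8=(2\sg-1)(2\sg^2-9\sg+8)\ge0$ for $1/2\le\sg\le1$.
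\end{proof}

\begin{prop}\label{prop:curve}
Suppose that $\deg_yG\ge2$. If a cell of modulus $r$ is not trapped, then $G$ vanishes at $\ll X^{2\e}R/r$ of its points.
\end{prop}

\begin{proof}
Scale $G$ so that $C(G)=1$. As the cell is not trapped,
\begin{equation}\label{eq:Gbig}
\|G\|=H(G)\ge1.
\end{equation}
Put $L:=X^{2\e}R/r$. By Lemma \ref{lem:trapped}(i) and the bound $X^\e R\le u^f\le X$, we have $X^\e\le L\le X^2$.

\emph{Step 1: an auxiliary prime.} By B\'ezout's theorem, $\partial_y\widetilde G$ vanishes at only $O_E(1)$ zeros of $G$, and we discard these. At every other zero in $\Sc$, the number $q\,\partial_y\widetilde G(d,m)$ is a non-zero integer of size at most $X^{O_E(1)}$. So one of the first $O_E(1)$ primes $\ell>L$ does not divide it, and these primes are all $\ll L$.

Sort the points by $\ell$ and by $(d,m)$ modulo $\ell$. Given $\ell$ and $d$ modulo $\ell$, the residue of $m$ is a simple root of $\widetilde G(d,y)$ modulo $\ell$, so it has at most $3E$ values. There are therefore $\ll L$ groups, and it suffices to show that each has $O_E(1)$ points.

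Fix a group and a point $(d_0,m_0)$ in it. By Hensel's lemma there is a series $\varphi\in\Z_\ell[[T]]$ such that $G(d_0+T,\varphi(T))=0$, and $m=\varphi(d-d_0)$ at every point of the group. For a polynomial $P$ with $\ell$-integral coefficients, write
\[
P(d_0+T,\varphi(T))=\sum_{n\ge0}b_n(P)T^n.
\]
Since $\ell\mid d-d_0$, the value $P(d,m)$ is divisible by $\ell^h$ at every point of the group, provided that
\begin{equation}\label{eq:cong}
b_n(P)\equiv0\pmod{\ell^{h-n}}\qquad(0\le n<h).
\end{equation}

\emph{Step 2: filtering the lattice.} Let $\Lambda_s:=\Lambda\cap V_s$, and let $\overline\Lambda_s$ be its projection to the orthogonal complement of $V_{s+1}\otimes\R$. Then $\overline\Lambda_s\cong\Lambda_s/\Lambda_{s+1}$ is a lattice of rank $h_s$, and
\[
\det\Lambda=\prod_s\det\overline\Lambda_s.
\]
Here and below, products run over the $s$ with $h_s\ge1$.

If $G^sP$ is a non-zero element of $\Lambda_s$, then $C(P)=C(G^sP)\in\Z$. So $P$ takes integer values at the points of the cell, and it has $\ell$-integral coefficients because $\ell\nmid q$. If $G^sP\in\Lambda_{s+1}$, then all the $b_n(P)$ vanish. The conditions \eqref{eq:cong} with $h=h_s$ therefore define a sublattice $\Gamma_s$ of $\overline\Lambda_s$, of index at most $\ell^{h_s(h_s+1)/2}$. By Lemmas \ref{lem:det} and \ref{lem:hs}, together with $\lambda\le4/3$ and $L<\ell\le X^3$,
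\[
\prod_s\det(\ell^{-h_s}\Gamma_s)\le\ell^{-\frac12\sum_sh_s(h_s-1)}\det\Lambda\le\Big(\frac R{r\ell}\Big)^{\lambda NE}X^{O(N)}\le X^{-N}.
\]
The last step holds because $R/(r\ell)\le X^{-2\e}$ and $E$ is large. Hence $\det(\ell^{-h_s}\Gamma_s)\le X^{-h_s}$ for some $s$ with $h_s\ge1$.

\emph{Step 3: a second polynomial.} For this $s$, Minkowski's theorem gives a non-zero vector of $\Gamma_s$ of length $\ll\ell^{h_s}/X$. It has the form $G^s(P+GQ)$, where $Q\in\R[x,y]$, $G^sP\in\Lambda_s$, $G\nmid P$, and $P$ satisfies \eqref{eq:cong} with $h=h_s$. By \eqref{eq:Gbig} and \eqref{eq:mahler},
\[
|P+GQ|_1\le\|P+GQ\|\le\|G^s(P+GQ)\|\ll\ell^{h_s}/X.
\]
At a point of the group we have $G(d,m)=0$, so $|P(d,m)|<\ell^{h_s}$. But $P(d,m)$ is an integer divisible by $\ell^{h_s}$, and so it is zero. Thus the group consists of common zeros of the coprime polynomials $G$ and $P$, and it has at most $9E^2$ points.
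\end{proof}

\section{Summing over the Cells: Proof of Proposition \ref{prop:key}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $u=p_1\cdots p_n$ as a product of primes $p_i\le Y$, not necessarily distinct, and put $r_i:=(p_1\cdots p_i)^f$. Then
\[
r_0=1,\qquad r_i\le Y^fr_{i-1},\qquad r_n\ge X^\e R.
\]
We use only cells with these moduli. Any two of them are nested or disjoint. By Lemma \ref{lem:trapped}, every cell of modulus $r_n$ is trapped, and we may assume that the cell of modulus $1$ is not.

Let $\mathcal T$ be the family of trapped cells that lie in no larger trapped cell. Every element of $\Sc$ is a point of some $B\in\mathcal T$. The members of $\mathcal T$ are disjoint residue classes, so their moduli $r(B)$ satisfy
\begin{equation}\label{eq:disjoint}
\sum_{B\in\mathcal T}\frac1{r(B)}\le1.
\end{equation}

Let $B\in\mathcal T$ have modulus $r_i$, so that $i\ge1$. By Lemma \ref{lem:values}, all points of $B$ are zeros of one irreducible $G$ of degree at most $3E$. The cell $B'$ of modulus $r_{i-1}$ that contains $B$ is not trapped. In particular $X^\e R/r_{i-1}>1$. If $\deg_yG\le1$ we apply Lemma \ref{lem:graph}, and otherwise we apply Proposition \ref{prop:curve} to $B'$. In either case, the number of points of $B$ is
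\[
\ll\frac{X^{2\e}R}{r_{i-1}}\Big(1+\frac KD\Big)\le\frac{X^{2\e}Y^fR}{r(B)}\Big(1+\frac KD\Big).
\]
Summing over $B$ and using \eqref{eq:disjoint} proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:powers}}

Both theorems follow from the next statement, in which only a divisor of $q$ has to be smooth.

\begin{prop}\label{prop:final}
Fix an admissible quadruple and $\kappa>0$. Suppose that $u^e\mid q$, that $u$ is $Y$-smooth with $Y\ge2$, and that
\[
u^f\gg K,\qquad Y^fR\ll KX^{-\kappa}.
\]
Then $\Delta^*(X;q,a)\ll X^{1-\delta}/q$ for every fixed $\delta<\kappa/2$, uniformly in $a$.
\end{prop}

\begin{proof}
Let $\e>0$ be small and $X$ large. The hypotheses give $u^f\ge X^\e R$ and $K\gg X^\kappa$. Take $D_0=KX^{-\kappa/2}\ge1$, so that $K/D_0=X^{\kappa/2}\ll D_0$. For $D\ge D_0$, Proposition \ref{prop:key} gives $|\Sc(D)|\ll KX^{2\e-\kappa/2}$. By Lemma \ref{lem:reduce}, $\Delta^*(X;q,a)\ll KX^{3\e-\kappa/2}$.
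\end{proof}

By \eqref{eq:star}, it is enough to prove the theorems with $\Delta^*$ in place of $\Delta$.

\subsection{All smooth moduli}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $\theta:=(4-7\eta)/5-\e>1/2$ and $Y:=2X^\eta$. By \eqref{eq:lift} we may multiply $q$ by a power of $2$. So we may assume that $X^\theta/2<q\le X^\theta$ and that $q$ is $Y$-smooth.

Use case (A) with $u=q$. Then $u\gg K$, and \eqref{eq:R} gives $R=X^{1/7}K^{2/7}$. Hence
\[
\frac{YR}K\asymp X^{\eta+1/7-5(1-\theta)/7}=X^{-5\e/7}.
\]
Proposition \ref{prop:final} applies with $\kappa=5\e/7$ and $\delta=\e/3$.
\end{proof}

\begin{rem}\label{rem:limit}
Take $q=X^{4/5}$, $r=X^{1/5}$ and $D=X^{3/10}$, and write $i'=i/2$. In the argument for case (A) of Lemma \ref{lem:det}, the monomial $x^iy^j$ contributes
\[
\tfrac15\big(\max\{i',j\}-2\min\{i',j\}\big)+O(1)
\]
to the exponent of $X$ in the bound for $\det\Lambda$. Since $\int_0^h(z-2w)\,dw\ge0$ for $0\le h\le z$, the main term has a non-negative integral over every bounded region of the quadrant that is closed under decreasing the coordinates. So replacing our rectangle by another such region would not take that argument past $4/5$.
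\end{rem}

\subsection{Moduli with repeated prime factors}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We may assume that $\e\le1/100$. Let $t=e/f$ satisfy $1\le t<3+2\sqrt2$, so that $(t+1)^2<8t$. We use case (B) with $\sg=4t/(t+1)^2\in(1/2,1]$. Then $\sqrt{t\sg}=2t/(t+1)$, so $\lambda>0$ and
\[
6\lambda-2\sg=\frac{8t}{t+1}=\frac1{1-\theta_t},\qquad\text{where }\theta_t:=\frac{7t-1}{8t}>\frac t{t+1}.
\]
Write $q=u^ew$ with $u$ as large as possible. We claim that the required bound holds, for small enough $\eta$ and $\delta$, whenever a fixed $\theta<\theta_t$ satisfies
\begin{equation}\label{eq:conds}
q\le X^\theta,\qquad w\le X^{(t+1)\theta-t}.
\end{equation}

Indeed, by \eqref{eq:lift} we may multiply $u$ by a power of $2$, keeping $w$ fixed, so that $q\asymp X^\theta$. Then $u$ is $Y$-smooth with $Y=2X^\eta$, and
\[
u^f=(q/w)^{1/t}\gg X^{1-\theta}\asymp K.
\]
Moreover, \eqref{eq:R} gives
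\[
(R/K)^{6\lambda}=XK^{2\sg-6\lambda}\asymp X^{-(\theta_t-\theta)/(1-\theta_t)}.
\]
So $R\ll KX^{-2\kappa}$ for a fixed $\kappa>0$, and Proposition \ref{prop:final} applies once $\eta\le\kappa/f$. This proves the claim.

For the first four lines of the table, take $f=1$ and $e=2,3,4,5$ respectively. Then $\theta_t=\theta_0$, and we put $\theta=\theta_0-\e/10$. The second condition in \eqref{eq:conds} holds in each case:
\begin{itemize}
\item If $q$ is squarefull, then $w\le q^{1/3}\le X^{1/3}$, while $3\theta-2>1/3$.
\item If $q$ is cubefull, then $w\le q^{2/5}\le X^{1/3-2\e/5}=X^{4\theta-3}$.
\item If $q$ is a fourth or fifth power, then $w=1$ and $\theta>t/(t+1)$.
\end{itemize}

For the last line, note that $t/(t+1)\to(2+\sqrt2)/4=\theta_0$ as $t\to3+2\sqrt2$. Choose a rational $t=e/f<3+2\sqrt2$ with $t/(t+1)>\theta_0-\e$, and then choose $\theta$ strictly between $t/(t+1)$ and $\theta_t$. Since $w\le\rad(q)^e\le X^{e\eta}$ and $(t+1)\theta-t>0$, both conditions in \eqref{eq:conds} hold for small $\eta$.
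\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), apply Theorem \ref{thm:smooth} with both parameters equal to $\e/3$. By Dickman's theorem, a positive proportion of the integers up to $X^{4/5-\e}$ are $X^{\e/3}$-smooth.

For (ii), take $X=q^{5/4+\e}$. If $\eta$ is small, the proof of Theorem \ref{thm:smooth} gives $\Delta^*(X;q,a)=o(X/q)$. Since $\mathfrak c(q,a)\ge6/(\pi^2q)$ when $(a,q)=1$, the class contains a squarefree $n\le X$ once $q$ is large.
\end{proof}

\end{document}
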